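# A short proof of the Kostrykin–Schrader theorem on the spectral shift density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin and Schrader proved that the spectral shift function of a potential cut off to a large box, divided by the volume, converges to the difference of the free and the perturbed integrated densities of states. We give a short proof that uses no heat kernels, path integrals or boundary conditions. An explicit strictly decreasing function of a Schrödinger operator has exactly finite range. After this change of the energy variable, the theorem reduces to counting the unit cubes near the boundary of the box. The proof needs weaker hypotheses and gives a trace norm error of surface order.

## 1. Introduction

### The theorem

Fix $d\ge1$, $0\le\theta<1$ and $\beta\ge0$. Let $\mathcal V$ be the set of real $V\in L^1_{\rm loc}(\mathbb R^d)$ whose negative part $V_-=\max(-V,0)$ satisfies
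$$\int V_-|u|^2\le\theta\|\nabla u\|_2^2+\beta\|u\|_2^2\qquad(u\in H^1(\mathbb R^d)).$$
For $V\in\mathcal V$ let $H_V=-\Delta+V$ be the form sum. Let $\mathcal G$ be the set of $g\in C^2(\mathbb R)$ such that $g,g',g''$ decay faster than any power at $+\infty$. It contains $C_c^2$, the functions $e^{-t\lambda}$ with $t>0$, and a primitive of every function in $C_c^1$.

A box is a set $\Lambda=\prod[a_i,b_i]$ with sides of length at least 1. Its volume is $|\Lambda|$ and its surface area is $|\partial\Lambda|$ (equal to 2 if $d=1$). We write $\Lambda\to\infty$ if all $a_i\to-\infty$ and all $b_i\to\infty$. Put
$$\chi=\chi_\Lambda,\qquad H=H_V,\qquad H_\Lambda=H_{\chi V}.$$

The *spectral shift function* $\xi_\Lambda$ is the unique locally integrable function that vanishes near $-\infty$ and satisfies
$$\operatorname{tr}[g(H_\Lambda)-g(H_0)]=\int g'\xi_\Lambda\,d\lambda\tag{1}$$
for $g\in C_c^\infty$. We say that $H$ *has a density of states* if
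$$\mu_\Lambda(g)=|\Lambda|^{-1}\operatorname{tr}[\chi g(H)]$$
converges as $\Lambda\to\infty$ for every $g\in C_c^\infty$. The limit is then $\int g\,dN$, with $N$ nondecreasing and zero near $-\infty$. For $V=0$ the Fourier transform shows that $\mu_\Lambda(g)$ does not depend on $\Lambda$, and we write $N_0$ for $N$.

The trace norm is $\|\cdot\|_1$. In Sections 1 and 2, constants $C$ depend only on $d,\theta,\beta$ and the test function.

**Theorem 1.** *Let $V\in\mathcal V$.*

**(a)** *For $g\in\mathcal G$, the operators $\chi g(H)$ and $g(H_\Lambda)-g(H_0)$ are trace class, and*
$$\big\|\chi\big(g(H)-g(H_\Lambda)\big)\big\|_1+\big\|(1-\chi)\big(g(H_\Lambda)-g(H_0)\big)\big\|_1\le C|\partial\Lambda|.\tag{2}$$

**(b)** *$H$ has a density of states if and only if $|\Lambda|^{-1}\int g'\xi_\Lambda\,d\lambda$ converges for every $g\in C_c^\infty$. In that case, for every $g\in\mathcal G$,*
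$$\lim_{\Lambda\to\infty}\frac1{|\Lambda|}\int g'\xi_\Lambda\,d\lambda=\int g\,dN-\int g\,dN_0=\int g'\,(N_0-N)\,d\lambda.\tag{3}$$

**(c)** *Let $V_\omega\in\mathcal V$ be $\mathbb Z^d$-ergodic. This means that $V_\omega(x)$ is jointly measurable and $V_{\tau_j\omega}(x)=V_\omega(x+j)$ for an ergodic measure preserving action $\tau$ of $\mathbb Z^d$ on a probability space. Then almost surely $H_{V_\omega}$ has a nonrandom density of states, and (3) holds for all $g\in\mathcal G$.*

### What was known

Kostrykin and Schrader proved the identity $\xi=N_0-N$ for the bulk limit in one dimension in [KS99], and Chahrour [Ch] treated lattice operators. The continuum theorem in all dimensions is the main result of Kostrykin and Schrader [KS]. Theorem 1 contains it, as follows.

* Theorem 2.9 and Corollary 2.10 of [KS] assume $g\in C_c^2$, $V_+\in K_d^{\rm loc}$ and $V_-\in K_d$, the Kato class. They assert that the traces of the two operators in (2) are $o(|\Lambda|)$, and they deduce (b) for these $g$. Such potentials lie in $\mathcal V$ for suitable $\theta,\beta$, because Kato class functions are infinitesimally form bounded [S82].
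* Theorem 5.1 and Corollary 5.2 of [KS] are (c), with $g'=e^{-t\lambda}$ and $g'\in C_c^1$, for $V_\omega=\sum_j\alpha_j(\omega)f(\cdot-j)$. There the $\alpha_j$ are i.i.d., $f\in L^p$ is supported in the unit cube with $p\ge2$ and $p>d/2$, and $\alpha_jf\ge-c|f|$. Thus $(V_\omega)_-\le c\sum_j|f(\cdot-j)|\in K_d$. Their cutoff $\sum_{j\in\Lambda}\alpha_jf(\cdot-j)$ equals $\chi_{\Lambda'}V_\omega$ for a box $\Lambda'$ with $|\Lambda'|/|\Lambda|\to1$.

The proof in [KS] first treats $g=e^{-t\lambda}$. It uses the Feynman–Kac formula, Dirichlet decoupling, hitting time estimates, $L^p$–$L^q$ semigroup bounds, and Stollmann's factorization lemmas and trace class theorem. It reaches general $g$ by a weighted polynomial approximation and Krein's $L^1$ bound. The random case uses a further cluster estimate and the Akcoglu–Krengel superadditive ergodic theorem.

I know of no simpler published proof in the continuum, and the result is quoted from Kostrykin and Schrader in [CHK, §4.2]. Related later work concerns other questions: a change of boundary condition [N], a fixed perturbation in a growing box [HM, GN], and bounds on the spectral shift function [CHN, HKNSV].

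### What is new

The contribution is the proof in Section 2, which uses none of the tools just listed. Its idea is to choose a finite-range function of $H$ that is also *strictly monotone*, so that it can replace $H$ altogether. There are then no tails to estimate. Part (a) needs only finite propagation speed for the free wave equation, monotone convergence of forms, the min–max principle and Duhamel's formula. Krein's theorem enters only to construct $\xi_\Lambda$, and (c) uses the ordinary additive ergodic theorem.

The proof also removes the Kato class hypotheses. It gives the rate (2) for every $g\in\mathcal G$, whereas [KS] obtain it for exponentials. Section 3, which is not needed for Theorem 1, upgrades (3) to convergence in $L^1_{\rm loc}$. It also treats the two variants in [KS], namely surface potentials and long-range single-site potentials.

The use of finite propagation speed in functional calculus goes back to Cheeger, Gromov and Taylor [CGT]. Remling [R] applied it to Schrödinger operators and stressed the analogy with the lattice. Bauerschmidt [B] used it to construct positive finite-range operators. Lemmas 2 and 4 are standard (compare [R], [BSS, Lemma 7.4] and [AP]), and we include their proofs. The eigenvalue comparison in Lemma 3(ii) is in the spirit of [HKNSV].

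## 2. Proof of Theorem 1

From now on we add the constant $\beta+16$ to every operator $H_U$, including $H_0$. This only translates the energy axis. We then have
$$H_U\ge(1-\theta)(-\Delta)+16\qquad(U\in\mathcal V).\tag{4}$$

**Lemma 2.** *Let $U\in\mathcal V$ and $0\le t\le1$, and let $\psi\in L^2$ be supported in a closed set $Z$. Then $u(t)=\cos(t\sqrt{H_U})\psi$ is supported in the closed 1-neighbourhood $Z'$ of $Z$, and it depends on $U$ only through $U|_{Z'}$.*

*Proof.* First let $U$ be bounded. Write $H_U=P^2+q$, where $P=\sqrt{-\Delta}$ and $q=U+\beta+16$. Duhamel's formula gives
$$u(t)=\cos(tP)\psi-\int_0^t\frac{\sin((t-s)P)}{P}\,q\,u(s)\,ds.$$
The free propagators $\cos(tP)$ and $P^{-1}\sin(tP)$ have norm at most 1 and enlarge supports by at most $t$. So the Picard iterates converge to $u$. By induction, each iterate is supported at time $t$ within distance $t$ of $Z$ and involves only $U|_{Z'}$.

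For general $U$, apply this to $\max(-M,\min(U,n))\in\mathcal V$. Let $n\to\infty$ and then $M\to\infty$. Each time the forms converge monotonically to a closed, densely defined form, so the operators converge in the strong resolvent sense [S78]. Hence their cosines converge strongly, and both assertions pass to the limit. ∎

### The change of variable

For $\lambda=k^2$ with $k\ge4$, define
$$r(\lambda)=\frac12\int_0^1(1-t)^2\cos(tk)\,dt=\frac{k-\sin k}{k^3}.\tag{5}$$
Then
$$\frac1{2\lambda}\le r(\lambda)\le\frac2\lambda,\qquad -r'(\lambda)=\frac{2k+k\cos k-3\sin k}{2k^5}\ge\frac{k-3}{2k^5}\ge\frac1{8\lambda^2}.\tag{6}$$
Thus $r(H_U)$ behaves like a resolvent, but by Lemma 2 it has range 1. Set
$$F=r^{d+1},\qquad T_U=F(H_U).$$
The letter $Q$ denotes a unit cube $Q_j=j+[-\frac12,\frac12]^d$ with $j\in\mathbb Z^d$, and $Q^*$ is its closed $(d+1)$-neighbourhood.

**Lemma 3.** *Let $U\in\mathcal V$.*

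(i) *$T_U\chi_Q=\chi_{Q^*}T_U\chi_Q$, and this operator depends on $U$ only through $U|_{Q^*}$.*

(ii) *$\|T_U\chi_Q\|_1\le C$.*

(iii) *For each $g\in\mathcal G$ there is $h\in C_c^2(\mathbb R)$ with $h(0)=0$ and $g=h\circ F$ on $[16,\infty)$. In particular $g(H_U)=h(T_U)$.*

*Proof.* (i) Use (5) and apply Lemma 2 $d+1$ times.

(ii) By translation, assume $Q=Q_0$. By (i) we may replace $U$ with the confining potential $W=U+(1-\chi_{Q^*})|x|^2\in\mathcal V$. By (4),
$$H_W\ge c(-\Delta+|x|^2),\qquad c=c(d,\theta)>0.$$
The harmonic oscillator has the eigenvalues $2(n_1+\dots+n_d)+d$, with $n\in\mathbb N_0^d$. The min–max principle and (6) therefore give
$$\|T_U\chi_Q\|_1=\|T_W\chi_Q\|_1\le\operatorname{tr}T_W\le C\sum_{n\in\mathbb N_0^d}(n_1+\dots+n_d+1)^{-d-1}<\infty.$$

(iii) By (6), $F$ decreases to 0 and $-F'\ge c\lambda^{-d-2}$. By (5), $F''$ is bounded. So $h=g\circ F^{-1}$ is $C^2$ on $(0,F(16)]$, and
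$$h\circ F=g,\qquad h'\circ F=\frac{g'}{F'},\qquad h''\circ F=\frac{g''F'-g'F''}{(F')^3}$$
all tend to 0 as $\lambda\to\infty$. Extend $h$ by zero on the left, and in any compactly supported $C^2$ way on the right. ∎

**Lemma 4.** *Let $A,B,X$ be bounded operators with $A,B$ self-adjoint, and let $h\in C_c^2(\mathbb R)$. Then, with an absolute constant $c$,*
$$\|h(A)X-Xh(B)\|_1\le c\,\big(\|h'\|_{L^2}+\|h''\|_{L^2}\big)\,\|AX-XB\|_1.$$

*Proof.* Write $h(x)=\int\hat h(s)e^{isx}\,ds$. The operator
$$e^{isA}X-Xe^{isB}=i\int_0^se^{itA}(AX-XB)e^{i(s-t)B}\,dt$$
has trace norm at most $|s|\,\|AX-XB\|_1$. Now bound $\int|s\hat h(s)|\,ds$ by the Cauchy–Schwarz inequality and Plancherel's theorem. ∎

### Proof of (a)

Let $S$ be $\Lambda$ or its complement, and let $U,W\in\mathcal V$ agree on $S$. Consider
$$(T_U\chi_S-\chi_ST_W)\chi_Q.$$
By Lemma 3(i), the two terms are equal if $Q^*\subset S$, and both vanish if $Q^*\cap S=\emptyset$. For every other cube, $Q^*$ meets $\partial\Lambda$, and there are at most $C|\partial\Lambda|$ such cubes. Summing over them with Lemma 3(ii) gives
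$$\|T_U\chi_S-\chi_ST_W\|_1\le C|\partial\Lambda|.$$
By Lemmas 3(iii) and 4,
$$\|g(H_U)\chi_S-\chi_Sg(H_W)\|_1\le C|\partial\Lambda|.$$
The same bound holds with $W$ replaced by $U$. Subtracting the two operators, we get
$$\|\chi_S(g(H_U)-g(H_W))\|_1\le C|\partial\Lambda|.$$
The choices $(S,U,W)=(\Lambda,V,\chi V)$ and $(\Lambda^c,\chi V,0)$ give (2).

In the same way, $(T_{\chi V}-T_0)\chi_Q=0$ unless $Q^*$ meets $\Lambda$. So $T_{\chi V}-T_0$ is trace class, and by Lemma 4 with $X=1$ so is $g(H_\Lambda)-g(H_0)$. Finally, $g(H)=(g/F)(H)\,T_V$, so
$$\|g(H)\chi_Q\|_1\le C\|g\|_F,\qquad \|g\|_F:=\sup_{\lambda\ge16}\frac{|g(\lambda)|}{F(\lambda)},\tag{7}$$
with $C$ independent of $g$. Hence $g(H)\chi$ and, by taking adjoints, $\chi g(H)$ are trace class. ∎

### Proof of (b)

Krein's theorem [Y, Ch. 8] states the following. If $A,B$ are bounded and self-adjoint and $A-B$ is trace class, there is a unique $\eta(A,B)\in L^1(\mathbb R)$ with
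$$\operatorname{tr}[h(A)-h(B)]=\int h'\,\eta(A,B)\,dx\qquad(h\in C_c^2).$$
It vanishes outside any interval that contains both spectra.

Put $\eta_\Lambda=\eta(T_{\chi V},T_0)$, which is supported in $I=[0,F(16)]$. The substitution $x=F(\lambda)$ shows that $\xi_\Lambda=-\eta_\Lambda\circ F$, extended by zero to $\lambda<16$, satisfies (1) for all $g\in\mathcal G$. Inserting $1=\chi+(1-\chi)$ in the trace and using (2), we obtain
$$\frac1{|\Lambda|}\int g'\xi_\Lambda\,d\lambda=\mu_\Lambda(g)-\int g\,dN_0+O\Big(\frac{|\partial\Lambda|}{|\Lambda|}\Big).\tag{8}$$
This proves the equivalence.

Suppose now that the density of states exists. By (7), $|\mu_\Lambda(g)|\le C\|g\|_F$ uniformly in $\Lambda$ and $g$. Thus $\int F\,dN<\infty$, and $N$ grows at most polynomially. Since $C_c^\infty$ is $\|\cdot\|_F$-dense in $\mathcal G$, we get $\mu_\Lambda(g)\to\int g\,dN$ for all $g\in\mathcal G$. Now (8) and an integration by parts give (3). ∎

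### Proof of (c)

Fix $g\in C_c^\infty$ and put $\Phi(\omega)=\operatorname{tr}[g(H_{V_\omega})\chi_{Q_0}]$. This function is bounded by (7). It is measurable, because the Picard iterates in Lemma 2, and hence $T_{V_\omega}$ and $h(T_{V_\omega})$, are strongly measurable. By (7) and the multiparameter ergodic theorem for bounded functions ([Kr, §6.1], applied in each orthant),
$$\mu_\Lambda(g)=\frac1{|\Lambda|}\sum_{j\in\Lambda\cap\mathbb Z^d}\Phi(\tau_j\omega)+O\Big(\frac{|\partial\Lambda|}{|\Lambda|}\Big)\longrightarrow\mathbb E\,\Phi\quad\text{almost surely.}$$
Apply this to a countable $\|\cdot\|_F$-dense set of functions $g$. By the uniform bound on $\mu_\Lambda$, one null set then serves for all $g$. So a nonrandom density of states exists almost surely, and (b) applies. This completes the proof of Theorem 1. ∎

*Remark.* For any bounded measurable set $\Lambda$, the same proof gives (2) and (8) with $|\partial\Lambda|$ replaced by the number of cubes for which $Q^*$ meets $\partial\Lambda$. This covers the Fisher sequences of [KS, Remark 2.11].

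## 3. Complements

We use three more standard properties of Krein's function [Y, Ch. 8]:
$$\eta(A,B)=\eta(A,D)+\eta(D,B),\qquad\|\eta(A,B)\|_{L^1}\le\|A-B\|_1,\qquad|\eta(A,B)|\le\operatorname{rank}(A-B).\tag{9}$$

### Strong convergence

**Proposition 5.** *If $V\in\mathcal V$ and $H$ has a density of states, then $\xi_\Lambda/|\Lambda|\to N_0-N$ in $L^1_{\rm loc}(\mathbb R)$.*

*Proof.* Put $A=\chi T_V\chi$, $A_0=\chi T_0\chi$ and $B=(1-\chi)T_0(1-\chi)$. The three operators
$$T_{\chi V}-(A+B),\qquad T_0-(A_0+B),\qquad T_V\chi-\chi A$$
vanish on $L^2(Q)$ unless $Q^*$ meets $\partial\Lambda$. So their trace norms are $O(|\partial\Lambda|)$.

For $x>0$, let $n(x)$ and $n_0(x)$ count the eigenvalues above $x$ of the positive trace class operators $A$ and $A_0$. Since $A+B$ and $A_0+B$ are direct sums, $\eta(A+B,A_0+B)=n-n_0$ on $I$. By (9),
$$\|\eta_\Lambda-(n-n_0)\|_{L^1(I)}=O(|\partial\Lambda|).\tag{10}$$
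Lemma 4, applied to the third operator, gives for $g=h\circ F\in\mathcal G$
$$-\int_{16}^\infty g'\,(n\circ F)\,d\lambda=\operatorname{tr}h(A)=|\Lambda|\,\mu_\Lambda(g)+O(|\partial\Lambda|).$$
Thus $(n\circ F)/|\Lambda|$, extended by zero, converges to $N$ as a distribution. These functions are nondecreasing, so they converge in $L^1_{\rm loc}$. Likewise $(n_0\circ F)/|\Lambda|\to N_0$. Now substitute $x=F(\lambda)$ in (10), and use that $|F'|$ is locally bounded below. ∎

### Potentials near a hyperplane

Let $1\le m<d$. Let $V_\omega\in\mathcal V$ be $\mathbb Z^m$-ergodic and supported in $\mathbb R^m\times[-\frac12,\frac12]^{d-m}$. In this subsection $\Lambda$ and $\Lambda'$ are boxes in $\mathbb R^m$ and $\mathbb R^{d-m}$, and $H_\Lambda$ has the potential $\chi_{\Lambda\times\mathbb R^{d-m}}V_\omega$. Put $T_\Lambda=F(H_\Lambda)$ and define $\eta_\Lambda,\xi_\Lambda$ as before.

**Proposition 6.** *There is a nonrandom $\xi\in L^1_{\rm loc}(\mathbb R)$ such that almost surely*
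$$\lim_{\Lambda\to\infty}\frac1{|\Lambda|}\int\varphi\,\xi_\Lambda\,d\lambda=\int\varphi\,\xi\,d\lambda$$
*for every locally bounded measurable $\varphi$ that decays faster than any power at $+\infty$, and*
$$\lim_{\Lambda,\Lambda'\to\infty}\frac1{|\Lambda|}\operatorname{tr}\big[\chi_{\Lambda\times\Lambda'}(g(H_\Lambda)-g(H_0))\big]=\int g'\xi\,d\lambda\qquad(g\in\mathcal G).$$

This contains Proposition 5.4, Corollary 5.5 and Theorem 5.13 of [KS], and Theorem 1 of [KS01]. The last two assume a single-site potential of fixed sign.

*Proof.* Let $p$ be a polynomial with $p(0)=0$. Then $p(T_U)$ satisfies (i) and (ii) of Lemma 3, with a neighbourhood and a constant that depend on $p$. Let $\Gamma=[-\frac12,\frac12]^m\times\mathbb R^{d-m}$ and
$$\Phi(\omega)=\operatorname{tr}\big[(p(T_{V_\omega})-p(T_0))\chi_\Gamma\big].$$
Only boundedly many cubes of the column $\Gamma$ contribute, so $\Phi$ is bounded. Summing over columns gives
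$$\int p'\eta_\Lambda\,dx=\operatorname{tr}[p(T_\Lambda)-p(T_0)]=\sum_{j\in\Lambda\cap\mathbb Z^m}\Phi(\tau_j\omega)+O(|\partial\Lambda|).\tag{11}$$
By the ergodic theorem, almost surely all moments of $\eta_\Lambda/|\Lambda|$ converge to nonrandom limits.

By the proof of Lemma 3(ii), $T_\Lambda-T_0$ is a sum of $O(|\Lambda|)$ terms $\pm T_W\chi_Q$, where the eigenvalues of all the $T_W$ are dominated by one summable sequence. Given $\varepsilon>0$, split off the small eigenvalues and take self-adjoint parts. This gives
$$T_\Lambda-T_0=R_1+R_2,\qquad\operatorname{rank}R_1\le C_\varepsilon|\Lambda|,\qquad\|R_2\|_1\le\varepsilon|\Lambda|,$$
with $R_1,R_2$ self-adjoint. By (9), $\eta_\Lambda/|\Lambda|$ is the sum of a function bounded by $C_\varepsilon$ and a function of $L^1$ norm at most $\varepsilon$. The family is therefore uniformly integrable, hence relatively weakly compact in $L^1(I)$. Moments determine an element of $L^1(I)$, so $\eta_\Lambda/|\Lambda|$ converges weakly to a nonrandom $\eta$. The first claim follows with $\xi=-\eta\circ F$, because $\varphi/F'$ is bounded on $[16,\infty)$.

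For large $\Lambda'$, inserting $\chi_{\Lambda\times\Lambda'}$ changes the trace in (11) by $O(|\partial\Lambda|)$. This proves the second claim for $g=p\circ F$. For $g=h\circ F$, approximate $h$ by such polynomials in $C^2(J)$, where $J$ is a compact interval containing $I$ in its interior. Apply Lemma 4 to $h-p$ multiplied by a fixed cutoff function. The trace changes by at most $C\|h-p\|_{C^2(J)}|\Lambda|$, which proves the claim. ∎

### Long-range single-site potentials

Let $\{x_j\}$ be a lattice in $\mathbb R^d$, and let the real functions $f_j$ satisfy $\sum_k\gamma_k<\infty$, where $\gamma_k=\sup_j\|f_j\|_{L^2(Q_k)}$. Put
$$V=\sum_jf_j(\cdot-x_j),\qquad V_\Lambda=\sum_{x_j\in\Lambda}f_j(\cdot-x_j),\qquad Y=\sum_j|f_j(\cdot-x_j)|.$$

**Proposition 7.** *If $Y\in K_d$ and $g\in C_c^2$, then $\|g(H_{\chi V})-g(H_{V_\Lambda})\|_1=o(|\Lambda|)$.*

This is the trace norm form of [KS, Theorem 3.1], and like that proof it uses Duhamel's formula for the semigroup. The condition $Y\in K_d$ is automatic for $d\le3$. For $d\ge4$ it replaces the hypothesis $\sup_j\|f_j\|_{L^p}<\infty$, which [KS] use to obtain a Kato bound uniform in $\Lambda$.

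That hypothesis alone does not supply such a bound. For $d\ge5$, cut $-|x|^{-9/4}\chi_{Q_0}$ into dyadic pieces, divide each piece into equal parts bounded by 1, and translate the parts to different cubes. The resulting $f$ is bounded and has $\sum_k\gamma_k<\infty$, but its periodization makes $-\Delta+V$ unbounded below.

*Proof.* Let $\|D\|_*=\sum_Q\|D\|_{L^2(Q)}$, and write
$$D:=\chi V-V_\Lambda=\sum_k\sum_j\big(\chi-\chi(x_j)\big)\,(\chi_{Q_k}f_j)(\cdot-x_j).$$
Each term has norm $\|\cdot\|_*$ at most $C\gamma_k$. The number of nonzero terms with a given $k$ is at most $C|\Lambda|$, uniformly in $k$. For fixed $k$ it is $o(|\Lambda|)$, since $x_j$ must lie within distance $|k|+\sqrt d$ of $\partial\Lambda$. By dominated convergence, $\|D\|_*=o(|\Lambda|)$.

Choose $\theta,\beta$ so that $-Y\in\mathcal V$. For $|U|\le Y$, the operator $H_U^{-d-1}$ is pointwise dominated by $H_{-Y}^{-d-1}$, which is bounded from $L^2$ to $L^\infty$ [S82, §§B.1–B.2]. Hence $\|T_U\|_{L^2\to L^\infty}\le C$. By Lemma 3(i),
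$$D\chi_Qe^{-H_U/2}=(D\chi_QT_U)\,(\chi_{Q^*}T_U)\,(T_U^{-2}e^{-H_U/2}).$$
The first factor has norm at most $C\|D\|_{L^2(Q)}$, the second has bounded trace norm, and the third has bounded norm. Thus $\|De^{-H_U/2}\|_1\le C\|D\|_*$. In the formula
$$e^{-H_{V_\Lambda}}-e^{-H_{\chi V}}=\int_0^1e^{-sH_{\chi V}}\,D\,e^{-(1-s)H_{V_\Lambda}}\,ds,$$
one of $s$ and $1-s$ is at least $\frac12$. So the left side has trace norm at most $C\|D\|_*$. Now apply Lemma 4 with $X=1$ and $h(x)=g(-\log x)$, extended by zero to $x\le0$. ∎

## References

[AP] A. B. Aleksandrov, V. V. Peller, *Operator Lipschitz functions*, Russian Math. Surveys 71 (2016), 605–702.

[B] R. Bauerschmidt, *A simple method for finite range decomposition of quadratic forms and Gaussian fields*, Probab. Theory Related Fields 157 (2013); arXiv:1206.2212.

[BSS] M. D. Blair, Y. Sire, C. D. Sogge, *Quasimode, eigenfunction and spectral projection bounds for Schrödinger operators on manifolds with critically singular potentials*, arXiv:1904.09665.

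[Ch] A. Chahrour, *Sur la densité intégrée d'états surfaciques et la fonction généralisée de déplacement spectral pour un potentiel surfacique ergodique*, Helv. Phys. Acta (1999), as cited in [KS].

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

[CHK] J.-M. Combes, P. D. Hislop, F. Klopp, *Some new estimates on the spectral shift function associated with random Schrödinger operators*, arXiv:math-ph/0605030.

[CHN] J.-M. Combes, P. D. Hislop, S. Nakamura, *The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators*, Comm. Math. Phys. 218 (2001), 113–130.

[GN] F. Gesztesy, R. Nichols, *An abstract approach to weak convergence of spectral shift functions and applications to multi-dimensional Schrödinger operators*, J. Spectr. Theory 2 (2012), 225–266.

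[HKNSV] D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann, I. Veselić, *Bounds on the spectral shift function and the density of states*, Comm. Math. Phys. 262 (2006); arXiv:math-ph/0412078.

[HM] P. D. Hislop, P. Müller, *The spectral shift function for compactly supported perturbations of Schrödinger operators on large bounded domains*, Proc. Amer. Math. Soc. 138 (2010), 2141–2150.

[KS99] V. Kostrykin, R. Schrader, *Scattering theory approach to random Schrödinger operators in one dimension*, Rev. Math. Phys. 11 (1999), 187–242.

[KS] V. Kostrykin, R. Schrader, *The density of states and the spectral shift density of random Schrödinger operators*, Rev. Math. Phys. 12 (2000); arXiv:math-ph/0011033.

[KS01] V. Kostrykin, R. Schrader, *Regularity of the density of surface states*, arXiv:math-ph/0011019.

[Kr] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[N] S. Nakamura, *A remark on the Dirichlet–Neumann decoupling and the integrated density of states*, J. Funct. Anal. 179 (2001), 136–152.

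[R] C. Remling, *Finite propagation speed and kernel estimates for Schrödinger operators*, Proc. Amer. Math. Soc. 135 (2007); arXiv:math-ph/0601058.

[S78] B. Simon, *A canonical decomposition for quadratic forms with applications to monotone convergence theorems*, J. Funct. Anal. 28 (1978), 377–385.

[S82] B. Simon, *Schrödinger semigroups*, Bull. Amer. Math. Soc. 7 (1982), 447–526.

[Y] D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, Amer. Math. Soc., 1992.
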